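\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\title[Volume preserving immersions without Nash--Moser]
{The space of volume preserving immersions without the Nash--Moser theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 58D15; Secondary 58C15}
\keywords{Volume preserving immersions; tame submanifolds; inverse function theorem}

\begin{abstract}
By a theorem of Bauer, Michor and M\"uller, the non-minimal immersions of a closed $d$-manifold that induce a given volume form make up a tame splitting submanifold of the manifold of all immersions, and a splitting submanifold in each Sobolev class $H^k$ with $k>\frac d2+1$. We give a short proof of both statements. A single chart, obtained from the Banach inverse function theorem, serves for both, and its tame estimates follow from the chain rule and interpolation. From elliptic theory we need only the solvability of the Poisson equation for one smooth metric.
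\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}

Fix a closed connected manifold $M$ of dimension $d\ge1$, a smooth volume form $\mu$ on it, and a Riemannian target $(N,\bar g)$ of bounded geometry. An immersion $f:M\to N$ is called volume preserving if $\vol(f^*\bar g)=\mu$. Such immersions are the configurations of an incompressible membrane, and they generalize the volume preserving diffeomorphisms that describe an ideal fluid. To do Riemannian geometry on the space $\Imm_\mu(M,N)$ which they form, one must first know that it is a manifold.

For the group $\Diff_\mu(M)$ this is due to Ebin and Marsden \cite{EM} in Sobolev classes, and to Omori \cite{Om} and Hamilton \cite{Ham} in the smooth category. Molitor \cite{Mol} carried Hamilton's method over to embeddings whose mean curvature vanishes nowhere. Gay-Balmaz and Vizman \cite{GV} treated smooth embeddings by means of principal bundles, building on the Lie group $\Diff_\mu(M)$ and on Moser's decomposition of $\Diff(M)$. The result that concerns us is \cite[Theorem 2]{BMM}, restated as Theorem~\ref{main} below. It covers all non-minimal immersions, smooth or of Sobolev class. Its proof follows Molitor's: one inverts a whole family of elliptic operators by index theory and the strong maximum principle, uses that the family of inverses is smooth tame, and applies the Nash--Moser theorem.

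In this article we prove the same theorem by inverting the linearization at one point only. Let $\rho$ be the volume density read in a chart, and let $A$ be its derivative at the center. Then $A$ has a right inverse $R$ that gains one derivative, and
\[
\Phi(v)=v+R\big(\rho(v)-1-Av\big)\qquad\text{satisfies}\qquad D\Phi(0)=\Id,\quad A\Phi=\rho-1 .
\]
So $\Phi$ is a submanifold chart in $H^k$. To pass to the smooth category we conjugate $\Phi$ with flows on $M$. Derivatives along $M$ then become derivatives in a finite dimensional parameter, which the Banach inverse function theorem already controls. Neither the Nash--Moser theorem, nor tame families of elliptic operators, nor a maximum principle, nor the manifold structure of $\Diff_\mu(M)$ is used. The last of these comes out as a by-product in Sect.~\ref{sec:ex}.

Several ingredients are borrowed. The Sobolev case follows the submersion argument of \cite{EM}. Our $R$ is a modification of the Helmholtz--Hodge decomposition of \cite{Mol,BMM}. That an inverse function theorem without loss of derivatives needs no smoothing operators is Omori's insight \cite{Om}, although we do not use his theorem. Gaining regularity from flows goes back to \cite{EM}; Bruveris \cite{Br} gave a general version for equivariant maps. Its combination with the implicit function theorem is known as Angenent's parameter trick \cite{An,SS}, and was recently applied to another deformation problem in \cite{Z2}. What we add is a choice of $R$ that also works at immersions of class $H^k$, and the observation that here the parameter trick yields all the tame estimates at once.

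\section{The manifold of immersions}\label{sec:imm}

Throughout, $k>\frac d2+1$ is a real number and $\|\cdot\|_s$ is an $H^s$ norm. For $f$ in the Fr\'echet manifold $\Imm(M,N)$, or in the Hilbert manifold $\Imm^k(M,N)$, we write $g=f^*\bar g$ for the induced metric and $\Tr^g(S)$ for the mean curvature vector. A vector field along $f$ splits as $v=Tf.v^\top+v^\perp$. If $f$ is of class $H^k$, then $\Tr^g(S)$ is of class $H^{k-2}$.

We choose a smooth auxiliary metric on $M$ with volume form $\mu$. The operators $\grad$ and $\Delta=\div^\mu\grad$ always refer to it. Besides Sobolev embedding, Rellich's lemma and the interpolation inequality, we use three textbook facts; see \cite[Chapters 4, 5, 13]{Ta}.
\begin{enumerate}[(a)]
\item Multiplication $H^{k-1}\times H^s\to H^s$ is bounded for $|s|\le k-1$. Since $k>\frac32$, this includes $s=k-2$.
\item Let $F$ be a smooth fiber preserving map from an open subset of a vector bundle over $M$ to another vector bundle. Then $u\mapsto F\circ u$ is smooth between sections of class $H^{k-1}$, and its derivatives are computed pointwise. Each derivative is bounded on every $H^{k-1}$-bounded set of sections with values in a fixed compact part of the domain of $F$.
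\item $\Delta$ maps $H^{s+2}(M)$ onto the elements of $H^s(M)$ with mean zero, and its kernel consists of the constants.
\end{enumerate}

\subsection{The volume density in a chart}
Given $f\in\Imm^k(M,N)$, write $f=\exp^{\bar g}\circ\, h_0$ with $h_0\in H^k(E)$, where $E=f_0^*TN$ for a smooth immersion $f_0$ near $f$. If $f$ is smooth we take $f_0=f$ and $h_0=0$. Then $\psi(v)=\exp^{\bar g}\circ\,(h_0+v)$, for small $v\in H^k(E)$, is a standard chart centered at $f$. We identify $E$ with $f^*TN$ by the fiber derivative of $\exp^{\bar g}$ at $h_0$, and we let $\nabla$ denote the smooth connection on $E$ pulled back by $f_0$.

Define $\rho(v)\in H^{k-1}(M)$ by
\[
\vol\big(\psi(v)^*\bar g\big)=\rho(v)\,\mu,\qquad\text{and put}\qquad A=D\rho(0).
\]
Pointwise, $\rho(v)$ is a smooth function of the $1$-jet of $h_0+v$. By (b) the map $\rho$ is smooth, and
\[
Av=a(\nabla v)+b(v)
\]
with coefficients $a,b$ of class $H^{k-1}$, which are smooth if $f$ is. By (a), $A:H^{s+1}(E)\to H^s(M)$ is bounded for $s=k-2$ and $s=k-1$. If $f$ is volume preserving, the first variation formula (Lemma~\ref{variation}) reads
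\begin{equation}\label{A}
Av=\div^\mu(v^\top)-\bar g\big(v^\perp,\Tr^g(S)\big),\qquad v\in H^{k-1}(E).
\end{equation}

\subsection{Tame maps}
We grade the space $\Gamma(E)$ of smooth sections by the norms $\|\cdot\|_{k+m}$, $m\in\mathbb N$. A smooth map $G$ on an open subset of $\Gamma(E)$ is \emph{smooth tame} if for each $n\ge0$ it satisfies, locally in $(y,v_1,\dots,v_n)$, estimates
\[
\|D^nG(y)(v_1,\dots,v_n)\|_{k+m}\le C_m\Big(1+\|y\|_{k+m+l}+\sum\nolimits_i\|v_i\|_{k+m+l}\Big)
\]
for all large $m$, where $l$ and the neighborhood do not depend on $m$. A subset is a \emph{tame splitting submanifold} if, near each of its points, some tame chart identifies it with an open part of one summand of a tame direct sum. From \cite[Part II]{Ham} we take only that $\Gamma(E)$ and its tame direct summands are tame spaces, and that the standard charts form a tame atlas.

\section{The submanifold structure}\label{sec:sub}

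Let $\Imm^*_\mu(M,N)$ be the set of smooth volume preserving immersions for which $\Tr^g(S)$ is not identically zero. The same two conditions define $\Imm^{*,k}_\mu(M,N)\subset\Imm^k(M,N)$.

\begin{thm}\label{main}
$\Imm^*_\mu(M,N)$ is a tame splitting Fr\'echet submanifold of $\Imm(M,N)$. For every $k>\frac d2+1$, $\Imm^{*,k}_\mu(M,N)$ is a splitting Hilbert submanifold of $\Imm^k(M,N)$. In both cases the tangent space at a point $f$ of the submanifold consists of the vector fields $v$ along $f$, smooth or of class $H^k$ respectively, with
\[
\div^\mu(v^\top)-\bar g\big(v^\perp,\Tr^g(S)\big)=0 .
\]
\end{thm}

\begin{rem*}
Embeddings form an open set of immersions, so the theorem holds for them too.
\end{rem*}

Fix $f\in\Imm^{*,k}_\mu(M,N)$ and the chart $\psi$. Our first lemma provides a right inverse for $A$. The complement $\{Tf.\grad^g p+p\Tr^g(S)\}$ used in \cite{Mol,BMM} does not lie in $H^k$ for general $f$ of class $H^k$, so we use one with smooth coefficients.

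\begin{lem}\label{linear}
There are a smooth bundle map $\tau:TM\to E$ and a smooth section $w$ of $E$ such that, with
\[
Bp=\tau.\grad p+\Big(\int_M p\,\mu\Big)\,w ,
\]
the operator $AB:H^{k+1}(M)\to H^{k-1}(M)$ is an isomorphism. If $f$ is smooth, then $AB:H^{s+2}(M)\to H^s(M)$ is an isomorphism for every $s$.
\end{lem}

\begin{proof}
Formula \eqref{A} gives
\[
A(Tf.X)=\div^\mu X,\qquad \int_M Av\,\mu=-\int_M\bar g\big(v,\Tr^g(S)\big)\,\mu
\]
for $X$ and $v$ of class $H^{k-1}$. As $f$ is not minimal, there is a smooth $w$ with $\int_M Aw\,\mu=1$. Put
\[
Lp=\Delta p+\Big(\int_M p\,\mu\Big)\,Aw .
\]
The equation $Lp=u$ is equivalent to the pair
\[
\int_M p\,\mu=\int_M u\,\mu,\qquad \Delta p=u-\Big(\int_M u\,\mu\Big)Aw .
\]
By (c), $L:H^{s+2}\to H^s$ is therefore an isomorphism whenever $Aw\in H^s$. If $f$ is smooth we take $\tau=Tf$. Then $AB=L$ and we are done.

In general we take a smooth $\tau$ for which $\delta=\tau-Tf$ is small in $H^{k-1}$. Then
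\[
ABp=Lp+A(\delta.\grad p).
\]
By (a), the last term has norm $O(\|\delta\|_{k-1})$ as an operator $H^k\to H^{k-2}$. Hence $AB$ is injective on $H^k$, and so on $H^{k+1}$.

For surjectivity, the Leibniz rule gives $A(\delta.X)=a(\delta\circ\nabla X)+c(X)$ with a one-form $c$, where $\nabla X$ refers to the auxiliary metric. For smooth $X$ we have $A(\delta.X)=A(\tau.X)-\div^\mu X\in H^{k-1}$, so $c$ is of class $H^{k-1}$. Thus
\[
ABp=Lp+a(\delta\circ\nabla\grad p)+c(\grad p).
\]
As operators $H^{k+1}\to H^{k-1}$, the first term is invertible and the second has norm $O(\|\delta\|_{k-1})$. The third is bounded on $H^k$, hence compact on $H^{k+1}$. So for small $\delta$ the injective operator $AB$ is invertible plus compact, and the Fredholm alternative finishes the proof.
\end{proof}

For small $v\in H^k(E)$ we now define
\[
R=B(AB)^{-1},\qquad Q(v)=\rho(v)-1-Av,\qquad \Phi(v)=v+RQ(v).
\]
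The operator $R:H^{k-1}(M)\to H^k(E)$ is bounded and $AR=\Id$. So $\Phi$ is a smooth map with values in $H^k(E)$, and
\begin{equation}\label{Phi}
\Phi(0)=0,\qquad D\Phi(0)=\Id,\qquad A\Phi(v)=\rho(v)-1 .
\end{equation}
This suffices for the Sobolev case. The smooth case needs one more lemma.

\begin{lem}\label{tame}
Let $f$ be smooth. Then $\Phi$ is a diffeomorphism between open neighborhoods $U,V$ of $0$ in $H^k(E)$ which restricts to a smooth tame map $U\cap\Gamma(E)\to V\cap\Gamma(E)$ with a smooth tame inverse.
\end{lem}

\begin{proof}
Choose smooth vector fields $X_1,\dots,X_r$ that span every tangent space of $M$. Let $\theta^i_s$ be the pullback of sections of $E$ by parallel transport along the flow of $X_i$; on functions it denotes the usual pullback. This is a strongly continuous group on each Sobolev space, with generator $\nabla_{X_i}$. For $t\in\R^r$ and a multi-index $\alpha$ put
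\[
\theta_t=\theta^1_{t_1}\cdots\theta^r_{t_r},\qquad
\nabla^\alpha=\nabla_{X_1}^{\alpha_1}\cdots\nabla_{X_r}^{\alpha_r}.
\]
Then $\partial_t^\alpha|_{t=0}\,\theta_tv=\nabla^\alpha v$ in the sense of distributions. The $\nabla^\alpha$ with $|\alpha|\le m$ generate all differential operators of order at most $m$. Hence $\sum_{|\alpha|\le m}\|\nabla^\alpha v\|_k$ is equivalent to $\|v\|_{k+m}$, and
\begin{equation}\label{orbit}
v\in H^{k+m}\iff t\mapsto\theta_tv\in H^k\text{ is $C^m$ near }t=0 .
\end{equation}

\emph{Step 1: inversion with a parameter.}
Let a subscript $t$ denote conjugation with $\theta_t$. Since $AB=L$, we have
\[
\Phi_t=\theta_t\circ\Phi\circ\theta_t^{-1}=\Id+B_tL_t^{-1}Q_t .
\]
Each of $B$ and $L$ is a differential operator plus an operator of rank one, with smooth coefficients. Conjugation replaces these coefficients by their pullbacks, which are smooth in $(t,x)\in\R^r\times M$. So $B_t:H^{k+1}\to H^k$ and the isomorphisms $L_t:H^{k+1}\to H^{k-1}$ depend smoothly on $t$ in operator norm. For the same reason $Q_t(v)$ is pointwise a smooth function of $t$ and the $1$-jet of $v$. By (b), the map
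\[
\hat\Phi(t,v)=(t,\Phi_t(v))
\]
is smooth on a neighborhood of $0$ in $\R^r\times H^k(E)$, on which each of its derivatives is bounded.

As $\Phi_t(0)=0$, we have $D\hat\Phi(0)=\Id$. By the Banach inverse function theorem, $\hat\Phi$ is a diffeomorphism $\hat U\to\hat V$ between open neighborhoods of $0$, and we may assume $\|D\hat\Phi-\Id\|\le\frac12$ on $\hat U$. Its inverse has the form $\hat\Psi(t,y)=(t,\Psi_t(y))$. Differentiating $D\hat\Psi=(D\hat\Phi\circ\hat\Psi)^{-1}$ repeatedly shows that each derivative of $\hat\Psi$ is bounded on $\hat V$.

Let $U,V$ be the slices of $\hat U,\hat V$ at $t=0$. Then $\Phi:U\to V$ has the inverse $\Psi=\Psi_0$. For $v\in U$ and small $t$ we have $(t,\theta_tv)\in\hat U$ and $\Phi_t(\theta_tv)=\theta_t\Phi(v)$, hence also $\theta_tv=\Psi_t(\theta_t\Phi(v))$. So both $G=\Phi$ and $G=\Psi$ satisfy
\begin{equation}\label{equiv}
\theta_tG(y)=G_t(\theta_ty)
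\end{equation}
for each $y$ in their domain and all sufficiently small $t$.

\emph{Step 2: the chain rule.}
Let $m\ge1$ and let $y$ be of class $H^{k+m}$. The right side of \eqref{equiv} is $C^m$ in $t$, so $G(y)\in H^{k+m}$ by \eqref{orbit}. Applying $\partial_t^\alpha|_{t=0}$ with $|\alpha|\le m$, we find that $\nabla^\alpha G(y)$ is a finite sum of terms
\begin{equation}\label{terms}
\big(\partial_t^\beta|_{t=0}\,D^jG_t\big)(y)\big(\nabla^{\gamma_1}y,\dots,\nabla^{\gamma_j}y\big),
\qquad |\gamma_i|\ge1,\quad\sum\nolimits_i|\gamma_i|\le m .
\end{equation}
Each term is smooth as a map from $H^{k+m}$ to $H^k$. The operators $\nabla^\alpha$ embed $H^{k+m}$ as a closed subspace of a finite power of $H^k$. So $G$ is smooth from $H^{k+m}$ to $H^{k+m}$ for every $m$, and therefore on smooth sections.

Now differentiate \eqref{terms} in $y$, in the directions $v_1,\dots,v_n$. Each resulting term is a multilinear map on $H^k$, bounded uniformly in $y$ by Step 1. It is evaluated on at most $m+n$ arguments $\nabla^\gamma z$ with $z\in\{y,v_1,\dots,v_n\}$, and their orders $|\gamma|$ add up to at most $m$. Put $Z_j=1+\|y\|_{k+j}+\sum_i\|v_i\|_{k+j}$. Interpolation gives $\|\nabla^\gamma z\|_k\le CZ_0\,Z_m^{|\gamma|/m}$, whence
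\[
\|D^nG(y)(v_1,\dots,v_n)\|_{k+m}\le C_{m,n}\,Z_0^{\,m+n}\,Z_m .
\]
As $Z_0$ is locally bounded, this is a tame estimate, with $l=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $v\mapsto\int_M D\rho(v)w\,\mu$ is continuous and equals $1$ at $v=0$. It vanishes when $\psi(v)$ is minimal, by Lemma~\ref{variation}. So all immersions near $f$ are non-minimal.

By \eqref{Phi} and the Banach inverse function theorem, $\Phi\circ\psi^{-1}$ is a chart of $\Imm^k(M,N)$ at $f$, and $\psi(v)$ is volume preserving exactly when $\Phi(v)\in\ker A$. The bounded projection $RA$ gives the splitting
\[
H^k(E)=\ker A\oplus R\big(H^{k-1}(M)\big).
\]
Since $D\Phi(0)=\Id$, the tangent space at $f$ is $\ker A$, which by \eqref{A} is the space in the statement. This proves the Sobolev case.

If $f$ is smooth, Lemma~\ref{tame} shows that the same chart restricts to a tame chart of $\Imm(M,N)$. By Lemma~\ref{linear}, $RA$ is bounded on every $H^{k+m}(E)$. So $\ker A\cap\Gamma(E)$ is a tame direct summand of $\Gamma(E)$, which proves the smooth case.
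\end{proof}

\begin{rem*}
Smooth elements are dense in $\Imm^{*,k}_\mu(M,N)$, so this space deserves to be called a completion. Indeed, let $v$ be small with $h_0+v$ smooth, and put $P(p)=\rho(v+Bp)$. By Lemma~\ref{linear} and the implicit function theorem, $P(p)=1$ has a solution $p\in H^{k+1}$ with $DP(p)$ invertible, and $p\to0$ as $v\to0$. Since $P$ has smooth coefficients, its conjugates $P_t$ depend smoothly on $t$. As $P_t(\theta_tp)=1$, the implicit function theorem shows that $t\mapsto\theta_tp$ is smooth near $0$. So $p$ is smooth by \eqref{orbit}.
\end{rem*}

\section{Examples}\label{sec:ex}

\subsection{Volume preserving diffeomorphisms}
Let $N=M$ and $\mu=\vol(\bar g)$. Every $f\in\Diff_\mu(M)$ is minimal, but the construction needs only a small change. Take $Bp=Tf.\grad p$, $Lp=\Delta p+\int_Mp\,\mu$ and $R=BL^{-1}$. Then $ARu=u$ for all $u$ with mean zero. Both $Av$ and $Q(v)$ have mean zero, because diffeomorphisms preserve the total volume. So \eqref{Phi} holds, $RA$ is a projection with kernel $\ker A$, and the proof of Lemma~\ref{tame} applies. We recover Hamilton's theorem \cite[III.2.5.3]{Ham} that $\Diff_\mu(M)$ is a tame submanifold of $\Diff(M)$.

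\subsection{Unit speed curves}
In general the minimal immersions have to be excluded. Take $M=\R/\Z$ with $\mu=dx$, the flat torus $N=\R^2/\Z^2$, and $f(x)=(x,0)$. A unit speed loop near $f$ is homotopic to $f$ and has length one, so it is a translate of $f$. Yet $\ker A$ contains every normal vector field. So the description of the tangent space fails at $f$.

\appendix
\section{The variational formula.}

For smooth data the following formula is classical. We recall its proof, and extend it to the regularity needed in \eqref{A}.

\begin{lem}\label{variation}
For $f\in\Imm^k(M,N)$ and $v\in H^{k-1}(E)$ we have, in $H^{k-2}(M)$,
\[
Av=\div^\mu\big(\rho(0)\,v^\top\big)-\rho(0)\,\bar g\big(v^\perp,\Tr^g(S)\big).
\]
\end{lem}

\begin{proof}
Let $f$ and $v$ be smooth, and let $\nabla^f$ be the connection on $f^*TN$. The variation of $g$ in the direction $v$ is $\dot g=2\operatorname{Sym}\bar g(\nabla^f v,Tf)$, and that of $\vol(g)$ is $\frac12\Tr^g(\dot g)\vol(g)$. Splitting $v$ gives
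\[
\bar g(\nabla^f_Xv,Tf.Y)=g(\nabla^g_Xv^\top,Y)-\bar g\big(v^\perp,S(X,Y)\big).
\]
Taking the trace and using $\rho(0)\div^g(Y)=\div^\mu(\rho(0)Y)$ yields the formula.

In the chart, $v^\top$ and $v^\perp$ are linear in $v$, and $\Tr^g(S)$ is affine in the second derivatives of $h_0$. In each case the coefficients are smooth functions of the $1$-jet of $h_0$. By (a) and (b), both sides of the formula are thus continuous in $(h_0,v)\in H^k\times H^{k-1}$ with values in $H^{k-2}$. The general case follows by density.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} S.~B. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem{BMM} M. Bauer, P.~W. Michor and O. M\"uller, \emph{Riemannian geometry of the space of volume preserving immersions}, arXiv:1603.05916 (2016).

\bibitem{Br} M. Bruveris, \emph{Regularity of maps between Sobolev spaces}, arXiv:1602.06558 (2016).

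\bibitem{EM} D.~G. Ebin and J. Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. (2) \textbf{92} (1970), 102--163.

\bibitem{GV} F. Gay-Balmaz and C. Vizman, \emph{Principal bundles of embeddings and nonlinear Grassmannians}, arXiv:1402.1512 (2014).

\bibitem{Ham} R.~S. Hamilton, \emph{The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. (N.S.) \textbf{7} (1982), 65--222.

\bibitem{Mol} M. Molitor, \emph{Remarks on the space of volume preserving embeddings}, arXiv:1204.3155 (2012).

\bibitem{Om} H. Omori, \emph{Infinite-dimensional Lie groups}, Transl. Math. Monogr. 158, Amer. Math. Soc., 1997.

\bibitem{SS} Y. Shao and G. Simonett, \emph{Continuous maximal regularity on uniformly regular Riemannian manifolds}, J. Evol. Equ. \textbf{14} (2014), 211--248.

\bibitem{Ta} M.~E. Taylor, \emph{Partial differential equations I--III}, 2nd ed., Springer, 2011.

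\bibitem{Z2} \emph{Deformations of $\Z/2\Z$-harmonic $1$-forms via the Banach implicit function theorem}, preprint, arXiv:2612.10440 (2026).

\end{thebibliography}

\end{document}
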